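\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sm}{\setminus}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{Colouring antiprismatic graphs in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{prismatic} if each vertex outside a triangle has exactly one neighbour in that triangle, and \emph{antiprismatic} if its complement is prismatic. Preissmann, Robin and Trotignon solved the clique cover problem in time $\cO(n^{7.5})$ for non-orientable prismatic graphs, and left the orientable case open.

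We obtain the same running time for all prismatic graphs. Hence antiprismatic graphs can be coloured in polynomial time. This settles two of the four open cases of the colouring problem for classes defined by forbidden induced subgraphs on four vertices. The orientable case is reduced to a linear program that we prove to be integral. This part does not use the structure theorem of Chudnovsky and Seymour.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and $n$ is the number of vertices of the graph under consideration. The \emph{colouring problem} asks for a partition of the vertex set into as few stable sets as possible. Given a set $\mathcal H$ of graphs, a graph is \emph{$\mathcal H$-free} if none of its induced subgraphs is isomorphic to a member of $\mathcal H$.

Kr\'al', Kratochv\'il, Tuza and Woeginger~\cite{KKTW} determined the complexity of colouring $\mathcal H$-free graphs when $|\mathcal H|=1$. When all members of $\mathcal H$ have at most four vertices, the classification comes down to four cases (see~\cite{LM,PRT}), which were still reported as open in~\cite{RR,RT}:
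\begin{itemize}
\item $\mathcal H=\{C_4,4K_1\}$;
\item $\mathcal H=\{K_{1,3},4K_1\}$;
\item $\mathcal H=\{K_{1,3},2P_1+P_2\}$;
\item $\mathcal H=\{K_{1,3},2P_1+P_2,4K_1\}$.
\end{itemize}
The last two are equivalent, because a $\{K_{1,3},2P_1+P_2\}$-free graph that contains $4K_1$ is edgeless~\cite{LM}. We settle both.

A \emph{triangle} is a clique of size three. A graph is \emph{prismatic} if, whenever $T$ is a triangle and $v\notin T$, the vertex $v$ has exactly one neighbour in $T$. The complements of prismatic graphs are called \emph{antiprismatic}, and they are exactly the $\{K_{1,3},2P_1+P_2,4K_1\}$-free graphs. Colouring them amounts to solving, in prismatic graphs, the \emph{clique cover problem}: partition the vertex set into as few cliques as possible.

Chudnovsky and Seymour split the prismatic graphs into orientable and non-orientable ones and described both kinds~\cite{CS1,CS2} (see also the correction in~\cite{JH}). From this description, Preissmann, Robin and Trotignon~\cite{PRT} deduced that a non-orientable prismatic graph has at most $27$ vertices, or has a set of at most $5$ vertices that meets all its triangles. This gave them an $\cO(n^{7.5})$-time algorithm for the clique cover problem in the non-orientable case. They also showed how to find a maximum set of disjoint triangles in any prismatic graph, and observed that this is not enough to find an optimal cover. Robin and Robinson~\cite{RR} later extended the $\cO(n^{7.5})$-time algorithm to prismatic graphs with no induced $C_4+2K_1$.

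Both clique cover algorithms need the number of disjoint triangles to be bounded, and this fails for orientable graphs. Our main result needs no such hypothesis.

\begin{theorem}\label{t:main}
The clique cover problem can be solved in time $\cO(n^{7.5})$ for all prismatic graphs.
\end{theorem}

\begin{corollary}
The colouring problem can be solved in time $\cO(n^{7.5})$ for antiprismatic graphs and for $\{K_{1,3},2P_1+P_2\}$-free graphs.
\end{corollary}

To cover a prismatic graph with $k<n/2$ cliques, one has to find $n-2k$ disjoint triangles whose removal leaves a graph with a perfect matching. We show that a \emph{fractional} perfect matching is enough, apart from one condition that does not depend on which triangles are chosen. We also show that vertices of degree larger than $k$ can be deleted. After these and two further reductions, the triangles can be chosen by linear programming. The proof of integrality arranges the triangles along a circle and rounds partial sums. This way of rounding is classical for matrices with circular ones~\cite{BOR}, and a related idea is used to colour proper circular arc graphs~\cite{OBB}. Our matrix does not have circular ones, and most of the work goes into showing that the rounding still applies.

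\subsection*{Outline}

Section~\ref{s:def} contains the definitions and three lemmas that hold for all prismatic graphs. In Section~\ref{s:or} we pass from orientable graphs to $3$-colourable graphs. In Section~\ref{s:three} we put a partial order on the triangles of a $3$-coloured graph. The integrality theorem is proved in Section~\ref{s:poly}, and the algorithm is given in Section~\ref{s:algo}. We end with open questions in Section~\ref{s:concl}.

\section{Definitions, notation and first reductions}\label{s:def}

We write $N(v)$ for the set of neighbours of a vertex $v$, and $N(X)$ for $\bigcup_{v\in X}N(v)$. The indicator vector of a set $X$ is $\one_X$. For a function $b$ on the vertices, $b(X)=\sum_{v\in X}b(v)$. The \emph{core} of a graph is the union of its triangles. A \emph{$k$-cover} is a partition of the vertex set into $k$ cliques, some of which may be empty.

We denote by $\df(G)$ the number of vertices missed by a maximum matching of $G$. A \emph{fractional perfect matching} gives nonnegative weights to the edges so that the weights at each vertex add up to $1$.

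In a prismatic graph, every edge lies in at most one triangle. Hence there is no clique of size four, two triangles share at most one vertex, and every set $N(v)$ induces a graph of maximum degree at most one. Moreover, \emph{pairwise intersecting triangles have a common vertex}. Indeed, suppose that two of them share $v$ and a third one avoids $v$. The third one meets the first two in two distinct vertices, and both are neighbours of $v$, which is impossible.

The first lemma is essentially the concluding remark of~\cite{PRT}.

\begin{lemma}\label{l:shape}
Let $G$ be prismatic. If $n\le 2k$, then $G$ has a $k$-cover if and only if it has a matching with at least $n-k$ edges. If $n>2k$, then $G$ has a $k$-cover if and only if it has $n-2k$ disjoint triangles whose removal leaves a graph with a perfect matching.
\end{lemma}

\begin{proof}
Both conditions are clearly sufficient. Conversely, take a $k$-cover that minimises the sum of the squares of the sizes of its cliques. It does not contain both a triangle and a clique of size at most one, since some vertex of the triangle could be moved to the small clique. So either all sizes are at most $2$, or all sizes are $2$ or $3$. The result follows by counting vertices.
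\end{proof}

\begin{lemma}\label{l:degree}
Let $v$ be a vertex of degree larger than $k$ in a prismatic graph $G$. Then $G$ has a $k$-cover if and only if $G\sm v$ has one.
\end{lemma}

\begin{proof}
In a $k$-cover of $G\sm v$, some clique contains two neighbours $p,q$ of $v$. The only triangle containing $pq$ is $\{v,p,q\}$. So this clique is $\{p,q\}$, and $v$ can be added to it. The converse is trivial.
\end{proof}

We need the following consequence of the Gallai--Edmonds theorem (see~\cite{LP}). If a graph $H$ of even order has no perfect matching, then for some $X\subseteq V(H)$ the graph $H\sm X$ has at least $|X|+2$ factor-critical components. A factor-critical graph has odd order, and it is either a single vertex or not bipartite.

\begin{lemma}\label{l:tutte}
Let $G$ be a prismatic graph with core $W$. Let $H$ be obtained from $G$ by removing $t$ disjoint triangles, and suppose that $H$ has even order. Then $H$ has a perfect matching if and only if $H$ has a fractional perfect matching and
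\begin{equation}\label{e:def}
\df(G\sm W)\le |W|-3t.
\end{equation}
\end{lemma}

\begin{proof}
The graph $H$ consists of $G\sm W$ and $|W|-3t$ further vertices, so the conditions are necessary.

Suppose that $H$ has a fractional perfect matching but no perfect matching, and let $X$ be as above. The fractional perfect matching shows that at most $|X|$ components of $H\sm X$ are single vertices. So $H\sm X$ has two non-bipartite components $D_1$ and $D_2$.

Suppose that some $v\in W$ is a vertex of $H\sm X$, and let $\{v,a,b\}$ be a triangle of $G$. We may assume $v\notin D_1$. Then $v$ has no neighbour in $D_1$, so $a,b\notin D_1$ and every vertex of $D_1$ is adjacent to $a$ or $b$. As $D_1$ is not bipartite, it has an edge $pq$ with both ends adjacent to the same one, say $a$. The triangle $\{a,p,q\}$ is disjoint from $D_2$, and $p,q$ have no neighbour in $D_2$. Hence $D_2\subseteq N(a)$. This is impossible because $N(a)$ contains no cycle.

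So $X$ contains all $|W|-3t$ vertices of $W\cap V(H)$. Deleting $X\sm W$ from $G\sm W$ therefore leaves at least $|X\sm W|+|W|-3t+2$ odd components, and \eqref{e:def} fails.
\end{proof}

\subsection*{Orientable and non-orientable prismatic graphs}

Two disjoint triangles of a prismatic graph are joined by a perfect matching. A prismatic graph is \emph{orientable} if its triangles can be given cyclic orders that are preserved by all these matchings. For the other prismatic graphs we rely on the following result.

\begin{theorem}[Preissmann, Robin and Trotignon~\cite{PRT}]\label{t:PRT}
For non-orientable prismatic graphs, a minimum clique cover can be found in time $\cO(n^{7.5})$.
\end{theorem}

\section{Orientable prismatic graphs}\label{s:or}

Chudnovsky and Seymour~\cite{CS1} listed the orientable prismatic graphs that are not $3$-colourable. We only need the following statement, which has a short direct proof.

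\begin{lemma}\label{l:orient}
Let $R$ be a triangle of an orientable prismatic graph $G$. If $H=G\sm R$ has two disjoint triangles, then $H$ is $3$-colourable.
\end{lemma}

\begin{proof}
Indices are in $\Z_3$. Fix an orientation, let $(a_0,a_1,a_2)$ be the cyclic order of $R$, and set $A_i=N(a_i)\sm R$. These sets partition $V(H)$. Every triangle $T$ of $H$ has one vertex $T^i$ in each $A_i$, and its cyclic order is $(T^0,T^1,T^2)$. So if $T,T'$ are disjoint triangles of $H$, there is an $\varepsilon\in\Z_3$ such that $T^i$ is adjacent to $T'^{\,i+\varepsilon}$ for all $i$. Let $W$ be the core of $H$, and let $W_i=W\cap A_i$.

\medskip\noindent\textbf{Case I: some $W_i$ is not stable.}

Let $T,T'$ be triangles of $H$ with $T^i$ adjacent to $T'^{\,i}$. The only common neighbour of these two vertices is $a_i$, so $T$ and $T'$ are disjoint. Hence $T^j$ is adjacent to $T'^{\,j}$ for all $j$.

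Let $T''$ be a triangle of $H$ that meets $T$. The same argument applies to $T''$ and $T'$, so $T''^{\,j}$ is adjacent to $T'^{\,j}$ for all $j$. As $T'^{\,j}$ has only one neighbour in $A_j$, we get $T''=T$. So $T$ meets no other triangle of $H$. The three sets $(N_H(T^j)\sm T)\cup\{T^{j+1}\}$ are therefore stable, and they partition $V(H)$.

\medskip\noindent\textbf{Case II: every $W_i$ is stable.}

Give colour $i$ to $W_i$. For $v\in V(H)\sm W$, let $\sigma(v)$ be the nonempty set of all $j$ such that $v$ has a neighbour in $W_j$.

We claim that $|\sigma(v)|\le2$. Let $v\in A_i$. We may assume that $v$ has a neighbour $u\in W_i$. In a triangle of $H$ that contains $u$, the neighbour of $v$ is $u$. Every other triangle $T$ of $H$ is disjoint from the triangle $\{a_i,u,v\}$, and $a_i$ is adjacent to $T^i$. By orientability, $v$ is adjacent to $T^{i+1}$ for all such $T$, or to $T^{i-1}$ for all such $T$. This proves the claim.

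If $|\sigma(v)|=2$, give $v$ the colour that is not in $\sigma(v)$. If $\sigma(v)=\{j\}$, give $v$ colour $j-1$. All edges with an end in $W$ are then properly coloured.

Suppose that two adjacent vertices $u,v\notin W$ have the same colour $c$. In every triangle $T$ of $H$ they have distinct neighbours, which must be $T^{c-1}$ and $T^{c+1}$. Call $T$ \emph{positive} if $u$ is adjacent to $T^{c+1}$, and \emph{negative} otherwise. Both kinds occur, for otherwise one of $\sigma(u),\sigma(v)$ would be $\{c-1\}$ and that vertex would not have colour $c$.

Let $T$ be positive and $T'$ negative. If they are disjoint, then $\varepsilon\ne0$ because $W_0$ is stable. If $\varepsilon=1$ then $\{u,T^{c+1},T'^{\,c-1}\}$ is a triangle, and if $\varepsilon=-1$ then $\{v,T^{c-1},T'^{\,c+1}\}$ is a triangle. Both contradict $u,v\notin W$. So $T$ and $T'$ meet, and their adjacencies to $u$ show that the common vertex is $T^c=T'^{\,c}$. This holds for all positive $T$ and all negative $T'$. So all triangles of $H$ share a vertex, a contradiction.
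\end{proof}

\section{3-coloured prismatic graphs}\label{s:three}

Let $G$ be a prismatic graph with a partition into stable sets $V_i$, $i\in\Z_3$. The vertices of $V_i$ have \emph{colour} $i$. From now on, $T^i$ is the vertex of colour $i$ of a triangle $T$. Note that every vertex of $V_i$ is adjacent to $T^{i+1}$ or to $T^{i-1}$.

For disjoint triangles $T$ and $T'$, write $T<T'$ if $T^i$ is adjacent to $T'^{\,i+1}$ for all $i$. The matching between $T$ and $T'$ joins vertices of different colours. So exactly one of $T<T'$ and $T'<T$ holds, and any single edge of the matching decides which. This relation reflects the chain decompositions of~\cite{CS1}. \emph{Reversing the colours}, that is, renaming $V_i$ as $V_{-i}$, reverses $<$.

If $T<T'<T''$, then $T$ and $T''$ are disjoint, because a common vertex would have two neighbours in $T'$. So either $T<T''$ or $T''<T$. In the second case we call $(T,T',T'')$ a \emph{cyclic triple}. We say that $G$ is \emph{ordered} if it is a $3$-coloured prismatic graph with no cyclic triple. Then $<$ is a strict partial order, and two triangles are incomparable exactly when they meet. Induced subgraphs of ordered graphs are ordered.

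\begin{lemma}\label{l:private}
In an ordered graph, every triangle has a vertex that lies in no other triangle. In particular, there are at most $n$ triangles.
\end{lemma}

\begin{proof}
Suppose that for each $i$ the vertex $T^i$ lies in a triangle $R_i\ne T$. The triangles $R_i$ and $R_{i+1}$ are disjoint, since otherwise $T,R_i,R_{i+1}$ would have a common vertex. The edge $T^iT^{i+1}$ then gives $R_i<R_{i+1}$. So $(R_0,R_1,R_2)$ is a cyclic triple, a contradiction.
\end{proof}

\begin{lemma}\label{l:ordered}
A $3$-coloured prismatic graph $G$ has $\cO(n)$ triangles. In time $\cO(n^4)$ one can construct an ordered graph on the same vertex set such that, for every $k$, a $k$-cover of either graph can be turned into a $k$-cover of the other.
\end{lemma}

\begin{proof}
Let $(T,T',T'')$ be a cyclic triple, and let $X=T\cup T'\cup T''$. Each set $\{T^i,T'^{\,i+1},T''^{\,i+2}\}$ is a triangle, so every edge of $G[X]$ lies in a triangle of $G[X]$.

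Let $v\in V_i\sm X$. If $v$ is adjacent to $T^{i+1}$, then it is not adjacent to $T'^{\,i+2}$, so it is adjacent to $T'^{\,i+1}$. Going round the triple, we see that $N(v)\cap X$ is $X\cap V_{i+1}$ or $X\cap V_{i-1}$.

Let $G'$ be obtained from $G$ by replacing the three edges between $T$ and $T''$ by the edges $T^iT''^{\,i+1}$, $i\in\Z_3$. In both graphs, a triangle that meets $X$ lies inside $X$. Indeed, the neighbours in $X$ of an outside vertex all have the same colour, and two outside vertices with a common neighbour in $X$ have three common neighbours. The triangles of $G'[X]$ are just $T$, $T'$ and $T''$. It follows that $G'$ is a $3$-coloured prismatic graph with three fewer triangles than $G$.

We claim that, in both $G[X]$ and $G'[X]$, every family of subsets of $\Z_3$ that uses each colour at most three times is the family of colour sets of disjoint cliques. Realise the sets of size three by some of $T,T',T''$, and let $r$ of these triangles remain. Let $e_0,e_1,e_2$ count the three kinds of sets of size two. Any two of these numbers add up to at most $r$. If $e_0+e_1+e_2\le r$, realise each pair in a triangle of its own. Otherwise all three numbers are positive, so they are $1,1,1$ with $r=2$, or $2,1,1$ in some order with $r=3$. The matching between two triangles realises one pair of each kind, and if $r=3$ the third triangle takes the last pair. Sets of size one are placed at the end. This proves the claim.

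Given a cover of one of $G,G'$, use the claim to replace its cliques inside $X$ by cliques of the other graph with the same colour sets. The other cliques that meet $X$ are edges with one end in $X$. For these, vertices of $X$ of the same colour are interchangeable. So we get a cover of the other graph with the same number of cliques.

Repeat this until no cyclic triple is left. Each vertex of a cyclic triple lies in two triangles before the modification and in only one afterwards. So the successive sets $X$ are disjoint, and there are at most $n/9$ rounds. By Lemma~\ref{l:private}, $G$ has at most $4n/3$ triangles, and each round takes time $\cO(n^3)$.
\end{proof}

\section{An integral polytope}\label{s:poly}

Throughout this section, $G$ is an ordered graph of maximum degree at most $k$, and $t=n-2k\ge1$. For a vector $x$ indexed by the triangles of $G$, set
\[
b_x(v)=1-\sum_{T\ni v}x_T .
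\]
Let $P(G,k)$ be the polytope of all $x\ge0$ with $\sum_Tx_T=t$ for which there is a vector $y\ge0$, indexed by the edges, with $\sum_{e\ni v}y_e=b_x(v)$ for all $v$. An integral point of $P(G,k)$ is a set of $t$ disjoint triangles whose removal leaves a graph with a fractional perfect matching. The goal of this section is the following theorem.

\begin{theorem}\label{t:integral}
Every extreme point of $P(G,k)$ is integral.
\end{theorem}

Fix an extreme point $x$ and a corresponding $y$. Let $\cS$ be the set of triangles $T$ with $x_T>0$. Write $b=b_x$ and $d(v)=1-b(v)$, and call $v$ \emph{saturated} if $b(v)=0$.

Set $m=k-t$. Then $b(V(G))=n-3t=2m$, so $\sum_ey_e=m$. Hence
\begin{equation}\label{e:stable}
b(S)\le m\quad\text{for every stable set $S$.}
\end{equation}
A triangle contains two neighbours of $v$ if it contains $v$, and one otherwise. The bound on the degrees therefore gives
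\begin{equation}\label{e:nbr}
b(N(v))=|N(v)|-t-d(v)\le m-d(v)\quad\text{for every vertex $v$.}
\end{equation}

\subsection{Tight weightings}

A function $w:V(G)\to\mathbb R$ is \emph{admissible} if $w(u)+w(v)\ge0$ for every edge $uv$. By Farkas' lemma, the existence of $y$ in the definition of $P(G,k)$ is equivalent to the inequalities $w\cdot b_x\ge0$ for all admissible $w$.

For an admissible $w$ and $s>0$, the \emph{partition at level $s$} is
\[
I=\{v: w(v)\le-s\},\quad J=\{v:|w(v)|<s\},\quad K=\{v:w(v)\ge s\}.
\]
We have $N(I)\subseteq K$. So $I$ is stable, there is no edge between $I$ and $J$, and $\one_K-\one_I$ is admissible. These \emph{level vectors} are finite in number, and $w$ is a combination of them with positive coefficients. In particular, the finitely many admissible functions with values in $\{-1,0,1\}$ are enough to describe $P(G,k)$.

Call $w$ \emph{tight} if it is admissible and $w\cdot b=0$. The tight functions form a convex cone. If $w$ is tight, so are its level vectors, which means that $b(K)=b(I)$ at every level.

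\begin{lemma}\label{l:vertex}
Let $x'$ be a vector that is zero outside $\cS$ and satisfies $\sum_Tx'_T=t$. If $w\cdot b_{x'}=0$ for every tight $w$, then $x'=x$.
\end{lemma}

\begin{proof}
Every constraint that $x$ satisfies with equality is satisfied with equality by $x'$. So $x\pm\varepsilon(x'-x)\in P(G,k)$ for small $\varepsilon>0$, and $x$ is an extreme point.
\end{proof}

Since $G$ has a triangle, it has no isolated vertex. Call $w$ \emph{reduced} if it is tight and $w(v)=\max_{u\in N(v)}(-w(u))$ for every $v$.

\begin{lemma}\label{l:reduced}
Every tight function agrees with a reduced one on all vertices that are not saturated.
\end{lemma}

\begin{proof}
Go through the vertices once, and lower $w(v)$ to $\max_{u\in N(v)}(-w(u))$. The function stays admissible, so $w\cdot b$ cannot become negative. Hence only saturated vertices change their value. Once $v$ has been treated, some edge $uv$ satisfies $w(u)+w(v)=0$, and the values at its ends never change again.
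\end{proof}

\subsection{A consequence of the bound on the degrees}

The next lemma says that certain pairs of vertices behave like edges for all tight functions. It is the only place where \eqref{e:nbr} is used.

\begin{lemma}\label{l:fake}
Let $w$ be tight, and let $z$ be a vertex with $d(z)>0$. Let $p,q$ be vertices of different colours such that each of $zp$ and $zq$ is an edge of a triangle. Then $w(p)+w(q)\ge0$.
\end{lemma}

\begin{proof}
Suppose that $w(p)+w(q)<0$, with $w(p)\le w(q)$. Let $(I,J,K)$ be the partition at level $-w(p)$. Then $p\in I$ and $q\notin K$. Let $\{z,p,p'\}$ be a triangle. Then $z,p'\in K$, and every vertex of $J$ is adjacent to exactly one of $z$ and $p'$. Set
\[
S=I\cup(J\cap N(z)),\qquad S'=I\cup(J\cap N(p')).
\]
Since $b(I)=b(K)$, we have $b(S)+b(S')=2m$.

An edge inside $S$ has both ends in $J\cap N(z)$, so it forms a triangle with $z$. The vertices of $I$ are adjacent to neither end, so they are adjacent to $z$. Thus $S$ is stable or $S\subseteq N(z)$. Likewise, $S'$ is stable or $S'\subseteq N(p')$. By \eqref{e:stable} and \eqref{e:nbr}, both sets have weight at most $m$, so $b(S)=m$. As $d(z)>0$, \eqref{e:nbr} rules out $S\subseteq N(z)$. So $S$ is a stable set that contains $p$ and $q$, and every edge $e$ with $y_e>0$ has exactly one end in $S$.

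For a vertex $a$, let $\inn(a)$ be the total $y$-weight of the edges with both ends in $N(a)$, and let $\out(a)$ be that of the edges with no end in $N(a)$. Then $b(N(a))=m+\inn(a)-\out(a)$, so \eqref{e:nbr} gives
\begin{equation}\label{e:out}
\out(a)\ge\inn(a)+d(a).
\end{equation}
Call $a$ \emph{bad} if there are triangles $\{a,g,g'\}$ and $\{a,h,h'\}$ such that $g$ and $h$ are in $S$ and have different colours. Then $g'$ has the colour of $h$, and $h'$ has the colour of $g$. The vertex $z$ is bad.

Let $a$ be bad, and let $uv$ be an edge with $y_{uv}>0$ and no end in $N(a)$, where $u\in S$. Neither $u$ nor $v$ equals $a$, so both lie outside the two triangles. The vertex $u$ is adjacent to none of $a,g,h$. So it is adjacent to $g'$ and $h'$, and it has the colour of $a$. Choose the names so that $v$ has the colour of $g$. Then $v$ is adjacent to neither $a$ nor $g$, so it is adjacent to $g'$. Thus $uv$ has both ends in $N(g')$. Moreover $g'$ is bad, because of the triangles $\{g',u,v\}$ and $\{g',g,a\}$.

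We claim that $a$ is the only bad vertex adjacent to neither $u$ nor $v$. Let $\tilde a\neq a$ be another one. By the previous paragraph, $\tilde a$ has the colour of $u$. Since $g'$ is the only common neighbour of $u$ and $v$, there is also a triangle $\{\tilde a,\tilde g,g'\}$ where $\tilde g\in S$ has the colour of $v$. This triangle differs from $\{a,g,g'\}$, so $\tilde g$ is not adjacent to $a$, and so it lies outside $\{a,h,h'\}$. But $\tilde g$ is not adjacent to $h$, because $S$ is stable, and not to $h'$, which has the same colour. So it has no neighbour in the triangle $\{a,h,h'\}$. This contradiction proves the claim.

Hence each edge of positive weight counts in $\out(a)$ for at most one bad $a$, and if it does, it also counts in $\inn(a')$ for a bad $a'$. It follows that $\sum_a\out(a)\le\sum_a\inn(a)$, with both sums over the bad vertices. By \eqref{e:out}, $d(a)=0$ for every bad $a$. This contradicts $d(z)>0$.
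\end{proof}

We will use Lemma~\ref{l:fake} in the following form.

\begin{lemma}\label{l:far}
Let $w$ be tight, let $T\in\cS$, and let $i\in\Z_3$.
\begin{enumerate}
\item[(a)] If $u\in V_{i-1}$ and $w(u)+w(T^i)<0$, then $u$ is adjacent to $T^{i+1}$, and $u$ and $T^{i+1}$ have no common neighbour. The same holds with $i-1$ and $i+1$ exchanged.
\item[(b)] If $u\in V_{i-1}$ and $u'\in V_{i+1}$ satisfy $w(u)+w(T^i)<0$ and $w(u')+w(T^i)<0$, then $u$ and $u'$ have no common neighbour.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $w$ is admissible, $u$ is not adjacent to $T^i$, so it is adjacent to $T^{i+1}$. A common neighbour would contradict Lemma~\ref{l:fake} with $z=T^{i+1}$, $p=u$ and $q=T^i$.

(b) A common neighbour has colour $i$, so it is adjacent to $T^{i+1}$ or $T^{i-1}$. This contradicts (a) for $u$ or for $u'$.
\end{proof}

\subsection{Numbering the triangles}

Let $w$ be reduced. For a vertex $v$ of colour $i$ in the core, set
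\[
\alpha(v)=\max_{u\in N(v)\cap V_{i-1}}(-w(u)),\qquad
\beta(v)=\max_{u\in N(v)\cap V_{i+1}}(-w(u)).
\]
Then $w(v)=\max(\alpha(v),\beta(v))$. Reversing the colours exchanges $\alpha$ and $\beta$.

\begin{lemma}\label{l:number}
For every reduced $w$, the triangles of $\cS$ can be numbered $T_1,\dots,T_\ell$ so that:
\begin{enumerate}
\item[(i)] the triangles of $\cS$ that contain any given vertex are consecutive;
\item[(ii)] for all $j\le h$ and all $i$, we have $\alpha(T_j^i)\le w(T_h^i)$ and $\beta(T_h^i)\le w(T_j^i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All triangles named in this proof are in $\cS$. Write $T\lhd T'$ if there is a triangle $R$, called a \emph{witness}, such that
\[
(T<R\text{ and }T'\not<R)\quad\text{or}\quad(R<T'\text{ and }R\not<T).
\]
This relation does not depend on $w$, and reversing the colours reverses it. Note that $T<T'$ implies $T\lhd T'$. Claims 2 and 3 below hold for every reduced $w$.

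\medskip\noindent\textbf{Claim 1.} \emph{Let $T\lhd T'$ with witness $R$. Then $T'\not<T$. If $T^c=T'^{\,c}$ for some $c$, then either $T<R$ and $R^{c+1}=T'^{\,c+1}$, or $R<T'$ and $R^{c-1}=T^{c-1}$.}

The first statement follows from the transitivity of $<$. For the second, by symmetry suppose that $T<R$ and $T'\not<R$. The vertex $T^c=T'^{\,c}$ is adjacent to $R^{c+1}$. If $R$ were disjoint from $T'$, this edge would give $T'<R$. So $R$ meets $T'$, necessarily in a neighbour of $T^c$, which must be $R^{c+1}$.

\medskip\noindent\textbf{Claim 2.} \emph{If $\alpha(T^i)>w(T'^{\,i})$, then $T'<T$ or $T^{i-1}=T'^{\,i-1}$.}

Some neighbour $u\in V_{i-1}$ of $T^i$ satisfies $w(u)+w(T'^{\,i})<0$. By Lemma~\ref{l:far}(a), $u$ and $T'^{\,i+1}$ have no common neighbour. So $T^i$ is not adjacent to $T'^{\,i+1}$. This excludes $T<T'$, as well as $T^i=T'^{\,i}$ and $T^{i+1}=T'^{\,i+1}$.

\medskip\noindent\textbf{Claim 3.} \emph{If $T\lhd T'$, then $\alpha(T^i)\le w(T'^{\,i})$ and $\beta(T'^{\,i})\le w(T^i)$ for all $i$.}

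By reversing the colours, it is enough to prove the first inequality. Suppose that it fails, let $u$ be as in the proof of Claim~2, and let $R$ be a witness. By Claims 1 and 2, $T^{i-1}=T'^{\,i-1}$, and Claim 1 leaves two possibilities.

If $T<R$ and $R^i=T'^{\,i}$, then $\alpha(T^i)>w(R^i)$. This contradicts Claim 2 for $T$ and $R$.

So $R<T'$ and $R^{i+1}=T^{i+1}$. We have $u\ne T^{i-1}$, since $u$ is not adjacent to $T'^{\,i}$. So $u\notin T$, and $T^i$ is the only neighbour of $u$ in $T$. Thus $u$ is not adjacent to $R^{i+1}$, and so it is adjacent to $R^i$. As $R<T'$, the vertex $R^i$ is a common neighbour of $u$ and $T'^{\,i+1}$. This contradicts Lemma~\ref{l:far}(a).

\medskip\noindent\textbf{Claim 4.} \emph{There are no $T,T'$ with $T\lhd T'$ and $T'\lhd T$.}

Suppose otherwise, and let $R$ and $R'$ be the respective witnesses. By Claim~1, $T$ and $T'$ are distinct triangles that meet, say $T^c=T'^{\,c}$. Claim~1 gives two possibilities for each witness. In two of the four combinations, one of $T,T'$ shares each of its vertices with another triangle, contrary to Lemma~\ref{l:private}. The other two combinations are exchanged by reversing the colours. So we may assume that
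\[
T<R,\qquad T'<R',\qquad R\cap T'\neq\emptyset,\qquad R'\cap T\neq\emptyset .
\]
Then $T$ is a witness for $R'\lhd R$, and $T'$ is a witness for $R\lhd R'$. So $R$ and $R'$ are also distinct triangles that meet.

Let $x'$ be obtained from $x$ by adding $1$ at $T$ and $R$ and subtracting $1$ at $T'$ and $R'$. Claim 3, applied in both directions, shows that every reduced $w$ satisfies $w(T^i)=w(T'^{\,i})$ and $w(R^i)=w(R'^{\,i})$ for all $i$. Hence $w\cdot b_{x'}=0$ for every reduced $w$.

The functions $b_{x'}$ and $b$ differ only at vertices that lie in exactly one of the four triangles. Each of the four shares two distinct vertices with the others. So by Lemma~\ref{l:private}, such a vertex lies in only one triangle of $G$. That triangle meets another member of $\cS$, so its $x$-value is less than $1$, and the vertex is not saturated. Thus $b_{x'}$ vanishes on the saturated vertices. Lemmas~\ref{l:reduced} and~\ref{l:vertex} now give $x'=x$, a contradiction. This proves Claim 4.

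\medskip
Write $T\preceq T'$ if $T'\lhd T$ does not hold. This means that, for all $R$,
\[
R<T\ \Rightarrow\ R<T'\qquad\text{and}\qquad T'<R\ \Rightarrow\ T<R .
\]
So $\preceq$ is transitive, and by Claim 4 it is a total preorder. Number $\cS$ according to $\preceq$. By Claim 3, (ii) holds for inequivalent triangles, and it is trivial for $j=h$.

The triangles of an equivalence class pairwise meet. If there are at least two of them, they share one vertex, say of colour $c$. By Claim~2 and its mirror image, the only inequalities of (ii) that can fail within the class are those for $\alpha$ with $i=c+1$ and for $\beta$ with $i=c-1$. Every vertex of $V_c$ is adjacent to $T^{c+1}$ or $T^{c-1}$, so
\[
\max\bigl(\alpha(T^{c+1}),\beta(T^{c-1})\bigr)=\max_{u\in V_c}(-w(u)),
\]
which does not depend on $T$. Sort the class by increasing value of $\alpha(T^{c+1})-\beta(T^{c-1})$. Then $\alpha(T^{c+1})$ is nondecreasing and $\beta(T^{c-1})$ is nonincreasing along the class. This proves (ii).

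For (i), let $T\preceq M\preceq T'$ be distinct triangles with $v\in T\cap T'$. Each of $M<T$ and $T'<M$ would imply $M<M$. Each of $T<M$ and $M<T'$ would imply $T<T'$. So the three triangles pairwise meet, and hence $v\in M$.
\end{proof}

\subsection{Rounding}

Let $w$ be reduced, and number $\cS$ as in Lemma~\ref{l:number}. Define a sequence of vertices, of period $3\ell$, by
\[
z_{j+i\ell}=T_j^i\qquad(1\le j\le\ell,\ i\in\Z).
\]
We view the indices modulo $3\ell$ as \emph{positions} on a circle. The positions $1+i\ell,\dots,\ell+i\ell$ form \emph{segment} $i$. A set $X$ of vertices is an \emph{arc} if the positions $p$ with $z_p\in X$ are consecutive on the circle. We allow no position or all positions. Reversing both the colours and the numbering reverses the circle and preserves (i) and (ii).

Let $\tau(p)=x_{T_1}+\dots+x_{T_p}$ for $0\le p\le\ell$, and extend $\tau$ to $\Z$ by $\tau(p+\ell)=\tau(p)+t$. Define an integral vector $x'$, zero outside $\cS$, by
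\[
x'_{T_j}=\lfloor\tau(j)\rfloor-\lfloor\tau(j-1)\rfloor .
\]
Its coordinates add up to $t$. Write $b'=b_{x'}$. If an arc $X$ occupies the positions $p+1,\dots,q$, then, as $t$ is an integer,
\[
b(X)=|X|-\tau(q)+\tau(p),\qquad b'(X)=|X|-\lfloor\tau(q)\rfloor+\lfloor\tau(p)\rfloor .
\]
Hence
\begin{equation}\label{e:arc}
b'(X)=b(X)\quad\text{for every arc $X$ such that $b(X)$ is an integer.}
\end{equation}

\begin{lemma}\label{l:convex}
If $p<q<r\le p+\ell$, then $w(z_q)\le\max(w(z_p),w(z_r))$.
\end{lemma}

\begin{proof}
Let $z_q=T_j^i$, and let $u$ be a neighbour of $z_q$ with $w(z_q)=-w(u)$. By symmetry we may assume $u\in V_{i-1}$. If $r$ is in the same segment as $q$, then $-w(u)\le\alpha(z_q)\le w(z_r)$ by (ii).

Otherwise $z_r=T_h^{i+1}$ and $z_p=T_g^i$, where $h\le g<j$. If $u$ is adjacent to $T_g^i$, then $-w(u)\le w(z_p)$. If not, $u$ is adjacent to $T_g^{i+1}$, and $-w(u)\le\beta(T_g^{i+1})\le w(z_r)$ by (ii).
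\end{proof}

\begin{lemma}\label{l:round}
We have $b'(v)=0$ for every saturated vertex $v$, and $w\cdot b'=0$.
\end{lemma}

\begin{proof}
By (i), every single vertex is an arc, so the first statement follows from \eqref{e:arc}. For the second, let $(I,J,K)$ be the partition at some level $s$. It is enough to prove that $b'(K)=b'(I)$. Since $w$ is reduced, $K=N(I)$, and every vertex of $J$ has a neighbour in $J$.

\medskip\noindent\textbf{Case I: $I$ meets no triangle of $\cS$.}

Then $b$ and $b'$ are equal to $1$ on $I$, and $b(K)=|I|$. By \eqref{e:arc}, it is enough to partition $K$ into arcs of integral weight. Let $K_i=N(I\cap V_i)$. Call segment $i$ \emph{open} if one of its vertices is not in $K$.

Suppose that segment $i$ is open. By Lemma~\ref{l:far}(b), $K_{i-1}\cap K_{i+1}=\emptyset$. If $T_j^i\in K_{i-1}$, then $\alpha(T_j^i)\ge s$, so by (ii) all later vertices of the segment are in $K$. Similarly, if $T_j^i\in K_{i+1}$, then all earlier ones are in $K$. So the segment consists of an initial run in $K_{i+1}$, then a run outside $K$, then a final run in $K_{i-1}$. The first and last runs may be empty.

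If at most one segment is open, then $K$ is an arc and we are done. If segments $i+1$ and $i+2$ are open, then $K_i$ is disjoint from $K_{i+1}\cup K_{i+2}$. It occupies the final run of segment $i+1$ and the initial run of segment $i+2$, so it is an arc. If segment $i$ is not open, then $K_{i+1}\cup K_{i+2}=K\sm K_i$ is an arc too. If all three segments are open, then $K_0,K_1,K_2$ are disjoint arcs.

In both situations we have a partition of $I$ into sets $I'$ such that the sets $N(I')$ are arcs that partition $K$. Each function $\one_{N(I')}-\one_{I'}$ is admissible, so $b(N(I'))\ge|I'|$. These inequalities add up to the equality $b(K)=|I|$. So each of them is an equality, and each $b(N(I'))$ is an integer.

\medskip\noindent\textbf{Case II: $I$ meets a triangle of $\cS$.}

Shifting the colours cyclically only rotates the circle, so we may assume that $z_p=T_j^1\in I$. Then $\alpha(T_j^2)\ge s$ and $\beta(T_j^0)\ge s$. By (ii), the vertices $z_{p+\ell},\dots,z_{p+2\ell}$ are all in $K$. By Lemma~\ref{l:convex}, going from position $p$ up to $p+\ell$ we see first vertices of $I$, then vertices of $J$ (possibly none), then vertices of $K$. The same holds going from $p$ down to $p-\ell$.

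Let $J_i=J\cap V_i$. By Lemma~\ref{l:far}(b) for the vertex $T_j^1$, no vertex has neighbours in both $J_0$ and $J_2$. So $J_1$ is partitioned into the set $J_1'$ of vertices with a neighbour in $J_2$ and the set $J_1''$ of vertices with a neighbour in $J_0$. The sets
\[
S=I\cup J_0\cup J_1'\qquad\text{and}\qquad S'=I\cup J_2\cup J_1''
\]
are stable, and
\begin{equation}\label{e:split}
\one_K-\one_I=\one_{V(G)}-\one_S-\one_{S'} .
\end{equation}
Hence $b(S)+b(S')=2m$, and \eqref{e:stable} gives $b(S)=b(S')=m$.

Let $z_q\in J$ with $p<q<p+\ell$. Either $z_q\in J_2$, or $z_q=T_h^1$ with $h>j$. In the second case $\beta(z_q)\le w(T_j^1)\le-s$ by (ii), so $z_q$ has no neighbour in $J_2$ and is in $J_1''$. In both cases $z_q\in S'\sm S$. Symmetrically, every $z_q\in J$ with $p-\ell<q<p$ is in $S\sm S'$.

So $S$ and $S'$ are arcs of integral weight, and so is $V(G)$. By \eqref{e:arc} and \eqref{e:split}, $b'(K)-b'(I)=b(K)-b(I)=0$.
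\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:integral}]
There are finitely many numberings of $\cS$, so finitely many integral vectors $x'$ arise from the rounding above. By Lemmas~\ref{l:reduced} and~\ref{l:round}, every tight $w$ satisfies $w\cdot b_{x'}=0$ for at least one of them. So the cone of tight functions is covered by finitely many linear subspaces $\{w: w\cdot b_{x'}=0\}$. Being convex, it is contained in one of them. For the corresponding $x'$, Lemma~\ref{l:vertex} gives $x=x'$.
\end{proof}

\section{Clique cover of prismatic graphs}\label{s:algo}

Since $n-3(n-2k)$ is even, Lemmas~\ref{l:shape} and~\ref{l:tutte} and Theorem~\ref{t:integral} give the following characterisation.

\begin{theorem}\label{t:char}
Let $G$ be an ordered graph with core $W$ and maximum degree at most $k$, where $n>2k$. Then $G$ has a $k$-cover if and only if
\[
P(G,k)\ne\emptyset\qquad\text{and}\qquad\df(G\sm W)\le|W|-3(n-2k).
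\]
In that case, every extreme point of $P(G,k)$ is the set of triangles of a $k$-cover.
\end{theorem}

We use two classical algorithms. A maximum matching can be found in time $\cO(n^{2.5})$~\cite{MV}. Vaidya's algorithm~\cite{V} solves a linear program with $\nu$ variables and $\mu$ inequalities in $\cO(((\mu+\nu)\nu^2+(\mu+\nu)^{1.5}\nu)L)$ arithmetic operations on $\cO(L)$-bit numbers. Here $L$ bounds the number of bits of $\mu+\nu$, of the integer coefficients, and of the subdeterminants of the constraint matrix. This choice only affects the exponent: any polynomial algorithm for linear programming gives a polynomial running time below.

\begin{lemma}\label{l:algo}
Given a prismatic graph $G$ with at least one triangle and an integer $k$, one can in time $\cO(n^6\log^2n)$ find a $k$-cover of $G$, or report that $G$ has no $k$-cover, or report that $G$ is not $3$-colourable.
\end{lemma}

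\begin{proof}
We proceed as follows.
\begin{enumerate}
\item Colour one triangle with three colours. Every other vertex then has two available colours, so we can find a $3$-colouring by solving an instance of 2-SAT. If there is none, report this and stop.
\item Replace $G$ by an ordered graph, using Lemma~\ref{l:ordered}.
\item While some vertex has degree larger than $k$, delete it. Let $G'$ be the resulting graph, and let $n'$ be its order.
\item If $n'\le2k$, decide whether $G'$ has a $k$-cover by computing a maximum matching.
\item If $n'>2k$, test the inequality of Theorem~\ref{t:char}, and maximise $\sum_j2^jx_{R_j}$ over $P(G',k)$, where $R_1,R_2,\dots$ are the triangles of $G'$. If the inequality fails or the polytope is empty, there is no $k$-cover. Otherwise, read a set of triangles from the binary expansion of the optimal value, and add a perfect matching of the rest of $G'$.
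\item If a $k$-cover was found, undo Steps 3 and 2, as in the proofs of Lemmas~\ref{l:degree} and~\ref{l:ordered}.
\end{enumerate}

\noindent\textbf{Correctness.} Steps 2 and 3 preserve the existence of a $k$-cover, and $G'$ is ordered. Step 4 is correct by Lemma~\ref{l:shape}. In Step 5, the optimum is attained at an extreme point, which is a $0/1$ vector by Theorem~\ref{t:integral}. So the optimal value encodes this point, and Theorem~\ref{t:char} applies.

\medskip\noindent\textbf{Complexity.} Apart from the linear program, everything takes time $\cO(n^4)$. In the variables $(x,y)$, the program has $n'+1$ equations and $\cO(n^2)$ nonnegative variables. Its dual is feasible, and has $n'+1$ variables and $\cO(n^2)$ inequalities. Each row of the dual has at most four nonzero entries, all equal to $1$, so all subdeterminants are at most $2^{n+1}$ in absolute value by Hadamard's inequality. There are at most $n$ triangles, so $L=\cO(n)$. The optimal value is therefore found with $\cO(n^5)$ operations on $\cO(n)$-bit numbers. With fast integer arithmetic, this takes time $\cO(n^6\log^2n)$.
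\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $G$ be prismatic. It has $\cO(n^2)$ triangles. Each has two cyclic orders, and each pair of disjoint triangles imposes one parity condition. So orientability can be tested in time $\cO(n^4)$. If $G$ is not orientable, apply Theorem~\ref{t:PRT}.

Otherwise, find the least $k$ for which $G$ has a $k$-cover by binary search. For a given $k$, let $t=n-2k$.
\begin{enumerate}
\item If $t\le0$, compute a maximum matching. If $t\in\{1,2\}$, try every set of $t$ disjoint triangles, and look for a perfect matching of the rest.
\item If $t\ge3$, then for every triangle $R$ such that $G\sm R$ has a triangle, apply Lemma~\ref{l:algo} to $G\sm R$ and $k-1$. If some call returns a $(k-1)$-cover, add $R$ to it. If none does, answer that there is no $k$-cover.
\end{enumerate}

\noindent\textbf{Correctness.} Step 1 is correct by Lemma~\ref{l:shape}. Suppose that $t\ge3$ and $G$ has a $k$-cover. By Lemma~\ref{l:shape}, it has one with $t$ triangles. Let $R$ be one of them. Then $G\sm R$ has a $(k-1)$-cover and two disjoint triangles. It is $3$-colourable by Lemma~\ref{l:orient}, so the call for $R$ succeeds.

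\medskip\noindent\textbf{Complexity.} We first note that $G$ has $\cO(n)$ triangles. Fix a triangle $R$. Each vertex lies in at most $n/2$ triangles, so $\cO(n)$ triangles meet $R$. If the triangles of $G\sm R$ pairwise meet, they have a common vertex and there are at most $n/2$ of them. Otherwise there are $\cO(n)$ of them by Lemmas~\ref{l:orient} and~\ref{l:ordered}.

So Step 1 takes time $\cO(n^{4.5})$, and Step 2 takes time $\cO(n^7\log^2n)$. With the binary search, the orientable case is solved in time $\cO(n^7\log^3n)$, which is within $\cO(n^{7.5})$.
\end{proof}

\section{Concluding remarks}\label{s:concl}

The structure theorem of Chudnovsky and Seymour enters our proof only through Theorem~\ref{t:PRT}. We have not tried to optimise the running time in the orientable case, and it would be interesting to replace the linear program by a combinatorial algorithm.

Two of the four cases listed in the introduction remain open, namely $\{C_4,4K_1\}$ and $\{K_{1,3},4K_1\}$. The second class contains the graphs obtained from antiprismatic graphs by replacing vertices with cliques. So a natural next step is the weighted clique cover problem in prismatic graphs, where each vertex must be covered a prescribed number of times. Our proof does not extend to it as it stands, because Lemma~\ref{l:degree} no longer allows a vertex of large degree to be deleted outright.

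\end{document}
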